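\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2.5cm, right=2.5cm, top=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{corollaryAlph}[theoremAlph]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definitionAlph}[theoremAlph]{Definition}

\newcommand{\X}{\mathsf{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
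\newcommand{\Pf}{{\rm Pf}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dlog}{dlog}

\title{Toric degenerations of log symplectic brackets on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study log symplectic Poisson brackets on $\PP^{n-1}$ whose polar divisor has normal crossings in codimension two, with no restriction on the deeper singularities. We prove that every irreducible component of the variety of Poisson brackets containing such a bracket also contains a toric log symplectic one. These components are therefore classified by smoothing diagrams, and there are exactly $40$ of them for $\PP^4$. We deduce that a log symplectic bracket on $\PP^{n-1}$ whose codimension two leaves are parametrized algebraically by an elliptic curve is a Feigin--Odesskii bracket $q_{n,k}$, as predicted by Matviichuk. The degenerations are constructed from Darboux coordinates on the space of lines.
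\end{abstract}

\section*{Introduction}

The irreducible components of the variety of Poisson brackets on $\PP^{n-1}$ are known only for $n\le 4$ \cite{CLN,LPT}. For larger odd $n$, the main source of components is the deformation theory of toric log symplectic brackets, due to Matviichuk, Pym and Schedler \cite{MPS}. It describes all components through a toric bracket in terms of decorated graphs called smoothing diagrams, and it produces $40$ components for $\PP^4$. The theory is local, so it cannot tell which components it misses, and its authors ask whether every log symplectic bracket on $\PP^4$ admits a toric degeneration.

In this article we construct toric degenerations in every dimension, under one hypothesis on the singularities in codimension two.

\begin{definitionAlph}
A log symplectic bracket on $\PP^{n-1}$ is called \textit{nodal} if a general plane meets its polar divisor $\D$ in a curve with at worst ordinary nodes.
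\end{definitionAlph}

This is a Zariski open condition, and it is equivalent to the pair $(\PP^{n-1},\D)$ being log canonical (Lemma~\ref{lm:nodal}). Toric brackets are nodal, so a component without a nodal member cannot contain one. This turns out to be the only obstruction.

\begin{theoremAlph}\label{thm:main}
An irreducible component of the variety of Poisson brackets on $\PP^{n-1}$ contains a toric log symplectic bracket if and only if it contains a nodal one.
\end{theoremAlph}

Together with \cite[Theorem 1.2]{MPS}, this reduces the classification of such components to the combinatorics of smoothing diagrams. In particular, \cite[Theorem 1.4]{MPS} gives the following

\begin{corollaryAlph}
Every nodal log symplectic bracket on $\PP^4$ lies on one of the $40$ components found in \cite{MPS}.
\end{corollaryAlph}

Matviichuk \cite{Mat} calls a log symplectic bracket \textit{elliptic} if its codimension two leaves form an elliptic curve. We understand this algebraically: the leaves in the smooth locus of $\D$ are the fibers of a surjective morphism of varieties to an elliptic curve. He conjectured that every elliptic bracket arises from a cycle of smoothable edges, showed that on $\PP^{n-1}$ such cycles produce the Feigin--Odesskii brackets $q_{n,k}(\tau)$ of \cite{FO}, and suggested that there are no other elliptic brackets on $\PP^{n-1}$. We prove that this is so.

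\begin{theoremAlph}\label{thm:FO}
Let $\pi$ be a log symplectic bracket on $\PP^{n-1}$. Suppose that $\pi$ is elliptic or, more generally, that the residue of $\pi^{-1}$ extends to a holomorphic $1$-form on a resolution of $\D$. Then $\pi$ is isomorphic to a multiple of $q_{n,k}(\tau)$, for some $\tau$ and some $k$ with $\gcd(n,k)=\gcd(n,k+1)=1$.
\end{theoremAlph}

The second hypothesis does not mention an elliptic curve. The existence of one is part of the conclusion.

\begin{corollaryAlph}\label{cor:normal}
Every log symplectic bracket on $\PP^{n-1}$ with a normal polar divisor is isomorphic to a multiple of some $q_{n,1}(\tau)$.
\end{corollaryAlph}

The closest earlier results prescribe all the singularities of $\D$. Lima and Pereira \cite{LP} proved that for $n\ge5$ the bracket is toric if $\D$ has simple normal crossings. Pym \cite{Pym} characterized $q_{5,1}$ among the brackets on $\PP^4$ all of whose singular points are elliptic. Pym and Schedler \cite{PS} showed that for odd $n$ the family $q_{n,1}$ is stable under deformations. We do not treat components without a nodal member, nor the part of the conjecture in \cite{Mat} that concerns products with a polydisc.

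The main new idea is to use lines. The $n$ points where a line meets $\D$ provide Darboux coordinates on the space of parametrized lines (Section~\ref{sec:lines}), similar to the Atiyah--Hitchin coordinates on spaces of rational maps \cite{AH}. In Section~\ref{sec:limits} we degenerate these coordinates and show that the bracket degenerates along with them \textit{on the same projective space}. The reason is that two general points of the limit are still joined by a line. The valuations used there are of the kind considered by Kontsevich and Soibelman \cite{KS}. To make the limit toric we first have to send the periods of the bracket to a cusp, which is done in Sections~\ref{sec:periods} and~\ref{sec:toric}. Section~\ref{sec:elliptic} combines the result with the combinatorics of \cite{Mat}.

\tableofcontents

\section{Log symplectic brackets on projective space}

Throughout, $n\ge3$ is odd, $d=n-1=2r$, $V=\CC^n$, $\X=\PP(V)$ and $G={\rm PGL}(V)$. We write $\g^p=H^0(\X,\wedge^pT_\X)$. The Pfaffian $\Pf(\pi)=\pi^r$ of a Poisson bivector $\pi\in\g^2$ is a form of degree $n$ on $V$, and $\pi$ is \textit{log symplectic} if this form is non-zero and square-free. In this case $\D$ is its zero locus, $\D^\circ$ is the smooth locus of $\D$, and $\U=\X\setminus\D$. The symplectic form $\omega=\pi^{-1}$ on $\U$ has a logarithmic pole along $\D^\circ$. Its residue $\eta$ is a closed nowhere vanishing $1$-form on $\D^\circ$, whose kernel is tangent to the symplectic leaves. The bracket is \textit{toric} if $\omega=\sum_{i<j}b_{ij}\dlog y_i\wedge\dlog y_j$ in some homogeneous coordinates.

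We call a regular form on a smooth variety \textit{logarithmic} if it has logarithmic poles on a normal crossings compactification. We use the following facts from \cite{Del} freely. Logarithmic forms are closed and stable under pullback. The logarithmic $p$-forms map isomorphically onto $F^pH^p$. Morphisms of mixed Hodge structures are strict for the Hodge and weight filtrations.

The group $H^2(\X\setminus\Sing\D,\QQ)=H^2(\X,\QQ)$ is spanned by the class of $\D$, so the residue is an embedding of mixed Hodge structures
$$
H:=H^2(\U,\QQ)(1)\hookrightarrow H^1(\D^\circ,\QQ).
$$
Thus $H$ has Hodge types $(1,0)$, $(0,1)$ and $(1,1)$, and $F^1H$ is the space of logarithmic $2$-forms on $\U$. We denote the weight one part of $H$ by $H_1$. If $C^\circ$ is a general plane section of $\D^\circ$, the Lefschetz theorem shows that $H^1(\D^\circ)\to H^1(C^\circ)$ is injective as well.

\begin{lemma}\label{lm:nodal}
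For a log symplectic bracket $\pi$ the following are equivalent: (a) $\pi$ is nodal; (b) $\eta$ is logarithmic on $\D^\circ$; (c) $\omega$ is logarithmic on $\U$; (d) the pair $(\X,\D)$ is log canonical.
\end{lemma}

\begin{proof}
Assume (a). On a general plane $\omega$ has a simple pole along a nodal curve, so $\eta|_{C^\circ}$ is logarithmic. By strictness, $\eta$ is cohomologous to a logarithmic form $\eta'$. The difference $\eta-\eta'$ is logarithmic and exact on every general $C^\circ$, so it vanishes. This gives (b).

Assume (b). By strictness again, there is a logarithmic form $\omega'$ with residue $\eta$. Then $\omega-\omega'$ is a holomorphic form on $\X$, hence zero. This gives (c).

If (c) holds, then the generator $\omega^r$ of $K_\X(\D)$ is logarithmic, which is (d). Finally, (d) passes to a general plane, and a reduced curve on a smooth surface is log canonical only if it is nodal.
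\end{proof}

Let $\pi$ be nodal. The \textit{biresidues} of a class in $H_\CC$ are the residues of its image in $H^1(C^\circ)$ at the punctures. Up to a universal constant they are the periods over the small tori around the crossings of $\D$. By strictness, they all vanish if and only if the class lies in $H_{1,\CC}$.

\begin{definition}
A log symplectic bracket is \textit{pure} if $\eta$ extends holomorphically to a resolution of $\D$. Equivalently, it is nodal and all the biresidues of $\omega$ vanish.
\end{definition}

\begin{lemma}\label{lm:pure}
If $\pi$ is elliptic, or if $\D$ is normal, then $\pi$ is pure.
\end{lemma}

\begin{proof}
If $\D$ is normal, its general plane section is smooth, so there are no biresidues. Suppose that the leaves are the fibers of a surjective morphism $f\colon\D^\circ\to E$ to an elliptic curve. Since $\eta$ is closed and vanishes on the connected fibers of $f$, it is the pullback of a rational $1$-form on $E$. If this form has order $a$ at a point whose fiber has multiplicity $e$, then $\eta$ has order $e(a+1)-1$ along the fiber. As $\eta$ has no zeros or poles, $a=0$. So the form on $E$ is holomorphic, and it remains to note that $f$ extends to any resolution of $\D$.
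\end{proof}

\begin{lemma}\label{lm:stable}
Let $\pi$ be pure. Then $\lim_{t\to0}\lambda(t)\pi$ does not exist for any non-trivial one-parameter subgroup $\lambda$ of $G$. In particular, the orbit $G\pi\subset\g^2$ is closed.
\end{lemma}

\begin{proof}
If the limit exists, then so does the limit of the Pfaffian. Hence there are coordinates $y_i$ and integer weights $a_i$, not all equal, such that every monomial of $\Pf(\pi)$ has weight at least $\sum a_i$. The form $\omega^r$ is a multiple of $y_0\cdots y_d/\Pf(\pi)$ times the invariant volume form of the torus. Therefore it has a pole along the toric divisor $P$ over $\X$ defined by these weights.

Realize $P$ on a log resolution of $(\X,\D)$. Since $[\omega]\in H_{1,\CC}$, the residue of $\omega$ along $P$ is a holomorphic $1$-form. It vanishes because $P$ is rational. So $\omega$ has no pole along $P$, a contradiction. The last claim is the Hilbert--Mumford criterion.
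\end{proof}

\section{Darboux coordinates on the space of lines}\label{sec:lines}

Let $\pi$ be nodal, and let $F$ be an equation of $\D$. Define
\begin{align*}
S&=\{(s_0,\dots,s_d)\in(\CC^*)^n:\ s_0\cdots s_d=1,\ s_i\ne s_j\text{ for }i\neq j\},\\
\Y&=\Big\{(x,y,s)\in V\times V\times S:\ F(y+zx)=\prod_{i=0}^d(z+s_i)\text{ for all }z\Big\}.
\end{align*}
A point of $\Y$ gives a parametrized line $\xi_z=[y+zx]$, $z\in\PP^1$, which meets $\D$ transversally at the points $p_i=[y-s_ix]\in\D^\circ$. The map $(\xi_0,\xi_\infty)\colon\Y\to\U\times\U$ is \'etale, so $\Y$ is smooth of dimension $2d$. For $\alpha\in F^1H$ we have the following logarithmic forms on $\Y$:
$$
\eta_i(\alpha)=p_i^*\res\alpha,\qquad \nu(\alpha)=\eta_1(\alpha)\wedge\dots\wedge\eta_d(\alpha).
$$

\begin{lemma}
We have $\sum_{i=0}^d\eta_i(\alpha)=0$, and on $\Y\times\PP^1$ we have
\begin{equation}\label{eq:darboux}
\xi_z^*\alpha=\xi_\infty^*\alpha+\sum_{i=0}^d\dlog(z+s_i)\wedge\eta_i(\alpha).
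\end{equation}
\end{lemma}

\begin{proof}
The left hand side has logarithmic poles along the disjoint sections $z=-s_i$, with residues $\eta_i(\alpha)$. The residue theorem on $\PP^1$ gives the first claim. It follows that the sum in \eqref{eq:darboux} is regular along $z=\infty$ and restricts to zero there. The difference of the two sides is thus a holomorphic form on $\Y\times\PP^1$. Such a form is pulled back from $\Y$, and ours vanishes at $z=\infty$.
\end{proof}

Subtracting the restrictions of \eqref{eq:darboux} to $z=a$ and $z=b$, we get
$$
\xi_a^*\alpha-\xi_b^*\alpha=\sum_{i=1}^d\dlog f_i\wedge\eta_i(\alpha),\qquad f_i=\frac{(a+s_i)(b+s_0)}{(b+s_i)(a+s_0)}.
$$
The $d$-th power of this identity reads
\begin{equation}\label{eq:volume}
\xi_a^*\alpha^r\wedge\xi_b^*\alpha^r=c\,\sigma_{ab}\wedge\nu(\alpha),\qquad\sigma_{ab}=\dlog f_1\wedge\dots\wedge\dlog f_d,
\end{equation}
where $c\neq0$ depends only on $d$. For $(a,b)=(0,\infty)$ we have $f_i=s_i/s_0$, so $\sigma:=\sigma_{0\infty}$ is a volume form on $S$. In particular $\sigma_{ab}\ne0$ for general $a,b$.

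Taking $\alpha=\omega$ in \eqref{eq:volume}, we see that $\Y\to S$ is smooth and that $\nu(\omega)$ is a volume form on each fiber $\Y_s$. For any $\alpha$ the ratio $\alpha^r/\omega^r$ is a constant, and
\begin{equation}\label{eq:line}
\nu(\alpha)=(\alpha^r/\omega^r)^2\,\nu(\omega)\quad\text{on }\Y_s.
\end{equation}

\begin{definition}
A nodal bracket is \textit{maximally degenerate} if, for general $s$, the class of $\nu(\omega)$ does not lie in $W_{2d-1}H^d(\Y_s)$. Equivalently, $\nu(\omega)$ has a non-zero iterated residue at a zero-dimensional stratum of a normal crossings compactification of $\Y_s$.
\end{definition}

\begin{example}\label{ex:cubic}
If $H_1=0$, for instance if all the components of $\D$ are rational, then $\pi$ is maximally degenerate. Indeed, the non-zero class of $\nu(\omega)$ then lies in the image of $H^{\otimes d}$, which is pure of weight $2d$. This applies to a nodal cubic in $\PP^2$. Here $\D^\circ\cong\CC^*$, and $\nu(\omega)$ is the pullback of an invariant volume form under $(p_1,p_2)\colon\Y_s\to(\CC^*)^2$. For a smooth cubic $E$ the form $\nu(\omega)$ comes from $E\times E$, and the bracket is not maximally degenerate.
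\end{example}

\section{Limits of one-parameter families}\label{sec:limits}

Let $R=\CC[[t]]$ and $K=\CC((t))$. The brackets over $K$ that we consider come from families over algebraic curves, and the formulas of Section~\ref{sec:lines} hold for them, with forms taken relative to the base. A \textit{semistable model} of a smooth $K$-variety is a regular projective $R$-scheme containing it as a dense open set, such that the special fiber is reduced and the complement of the variety is a simple normal crossings divisor.

We call a form on $\U$ \textit{integral} if it extends to a relative logarithmic form on some semistable model of $\U$. An integral form $\alpha$ has two properties.
\begin{enumerate}
\item[(I1)] If $\cW$ is smooth over $R$, then the pullback of $\alpha$ under any rational map $\cW_K\dashrightarrow\U$ is regular at the generic points of the special fiber. Indeed, at such a point the map extends to the semistable model, and each local equation of the boundary pulls back to a unit times a power of $t$.
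\item[(I2)] In any basis of $V\otimes K$, the reduction of $\alpha$ to the special fiber of $\PP^d_R$ is logarithmic on a dense open set. To see this, pull $\alpha$ back to a normal crossings model dominating both models, and restrict it to the strict transform of that fiber.
\end{enumerate}

The next proposition is the key step. Note that the model $\cW$ in it has no relation, a priori, to any model of $\X$.

\begin{proposition}\label{prop:limit}
Let $\pi$ be a nodal bracket over $K$ such that $\omega$ is integral, and let $F$ be any equation of $\D$. Let $\cW$ be a smooth $R$-scheme with irreducible special fiber $\cW_0$, and let $\cW_K\to\Y$ be an \'etale map such that $s$ extends to a morphism $\cW\to S$. Suppose that $\sigma\wedge\nu(\omega)$ has non-zero restriction to $\cW_0$.

Then in a suitable basis of $V\otimes K$ both $\pi$ and $F$ have coefficients in $R$, and the reduction $\bar\pi$ is a nodal log symplectic bracket with polar divisor $\{\bar F=0\}$. Moreover, $(x,y,s)$ reduces to a generically \'etale map from $\cW_0$ to the space of lines $\bar\Y$ of $\bar F$, under which $\eta_i(\bar\omega)$ pulls back to the reduction of $\eta_i(\omega)$.
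\end{proposition}

\begin{proof}
Let $w$ be the order of vanishing along $\cW_0$, and let $\kappa=\CC(\cW_0)$ be its residue field. Apply (I1) to $\cW\times\mathbb{A}^1$ and contract \eqref{eq:darboux} with $\partial_z$. We find that $\sum\eta_i(\omega)/(z+s_i)$ is regular along $\cW_0\times\mathbb{A}^1$. The reductions of the $s_i$ are distinct, so each $\eta_i(\omega)$ is regular along $\cW_0$, and the hypothesis makes sense. It implies that $\cW_0$ dominates $S$.

\textbf{Step 1.} We choose the basis. The linear forms $\lambda\in V^*\otimes K$ with $w(\lambda(x))\ge0$ and $w(\lambda(y))\geq0$ form an $R$-lattice, and we take a basis of this lattice as coordinates. Then $x$ and $y$ have reductions $\bar x,\bar y\in\kappa^n$. Since $w(t)=1$,
\begin{equation}\label{eq:span}
\text{no non-zero linear form with complex coefficients vanishes on both $\bar x$ and $\bar y$.}
\end{equation}

\textbf{Step 2.} We show that two general points of the line have independent reductions. Let $(a,b)\in\CC^2$ be general. By \eqref{eq:volume}, the form $\xi_a^*\omega^r\wedge\xi_b^*\omega^r$ has non-zero reduction. In particular $\xi_a$ is dominant, so $w$ induces through $\xi_a$ a valuation on $K(\X)$. Let $\kappa_a\subset\kappa$ be its residue field.

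The transcendence degree of a residue field extension is at most that of the field extension. So both $\kappa_a/\CC$ and $\kappa/\kappa_a$ have transcendence degree at most $d$, and hence exactly $d$. Lift a transcendence basis of $\kappa_a$ to $u_1,\dots,u_d\in K(\X)$, and write $\omega^r=h\,du_1\wedge\dots\wedge du_d$. By (I1), $w(\xi_a^*h)\ge0$. Thus the reduction of $\xi_a^*\omega^r$ is a multiple of $d\bar u_1\wedge\dots\wedge d\bar u_d$. The same holds for $b$, and the product of the two reductions is non-zero. Therefore $\kappa_a$ and $\kappa_b$ are algebraically independent over $\CC$. Since $\CC$ is algebraically closed, they are linearly disjoint.

\textbf{Step 3.} We claim that no non-zero homogeneous polynomial $g$ with complex coefficients satisfies $g(\bar y+z\bar x)=0$ in $\kappa[z]$. Otherwise, take such a $g$ of minimal degree. It vanishes on the span of $\bar x$ and $\bar y$, so
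\begin{equation}\label{eq:polar}
\sum_j\partial_jg(\bar y+a\bar x)\cdot(\bar y_j+b\bar x_j)=0\quad\text{for all }a,b.
\end{equation}
Fix a general $a$. After rescaling, the vector $\bar y+a\bar x$ has entries in $\kappa_a$. So, up to a scalar, $dg(\bar y+a\bar x)=\sum_l e_l\lambda_l$, where the $e_l\in\kappa_a$ are linearly independent over $\CC$ and the $\lambda_l$ are complex linear forms. By \eqref{eq:polar} and Step 2, we have $\lambda_l(\bar y+b\bar x)=0$ for all but finitely many $b$. Then $\lambda_l=0$ by \eqref{eq:span}. Hence all the partial derivatives of $g$ vanish on $\bar y+z\bar x$, which contradicts minimality.

\textbf{Step 4.} By Step 3, for any homogeneous $g\in K[V]$ the order of $g(y+zx)$ along $\cW_0\times\mathbb{A}^1$ is the smallest order of a coefficient of $g$. Applying this to $F(y+zx)=\prod(z+s_i)$, we see that $F$ has coefficients in $R$. Its reduction has $n$ distinct roots on a line, so it is square-free.

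Step 3 also says that $\xi_z$ reduces to a dominant map from $\cW_0\times\mathbb{A}^1$ to the special fiber of $\PP^d_R$. Pullback by $\xi_z$ therefore preserves the order of a form along the special fiber. So $\omega$ is regular at the generic point of that fiber by (I1), and it is non-degenerate there by Step 2. It follows that $\pi$ has coefficients in $R$ and that $\Pf(\pi)$ is a unit times $F$. Thus $\bar\pi$ is log symplectic. It is nodal by (I2) and Lemma~\ref{lm:nodal}.

Finally, reducing \eqref{eq:darboux} and taking residues at $z=-s_i$ identifies the forms $\eta_i$. The map $\cW_0\dashrightarrow\bar\Y$ is generically \'etale because the pullback of $\sigma\wedge\nu(\bar\omega)$ is non-zero.
\end{proof}

\begin{proposition}\label{prop:maxdeg}
If $\pi$ is maximally degenerate, then the closure of $G\pi$ contains a toric log symplectic bracket.
\end{proposition}

\begin{proof}
After an \'etale base change $S'\to S$, with $S'$ irreducible, the family $\Y$ has a relative normal crossings compactification and a section of zero-dimensional strata along which $\nu(\omega)$ has non-zero residue. Let $u_1,\dots,u_d$ be equations of the boundary components on a neighborhood of this section. Let $c_{ij}$ be the residue of $\eta_i(\omega)$ along $u_j=0$. The $c_{ij}$ are constants, $\sum_{i=0}^dc_{ij}=0$, and $\det(c_{ij})_{i,j=1}^d\ne0$. So we can choose positive integers $a_j$ such that the $n$ numbers
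$$
\rho_i=\sum_{j}c_{ij}a_j,\qquad i=0,\dots,d,
$$
are pairwise distinct.

The substitution $u_j=t^{a_j}v_j$ defines a smooth $R$-scheme $\cW$ with special fiber $S'\times(\CC^*)^d$ and an \'etale map $\cW_K\to\Y_K$. The form $\sigma\wedge\nu(\omega)$ reduces to $\det(c_{ij})\,\sigma\wedge\dlog v_1\wedge\dots\wedge\dlog v_d$. Proposition~\ref{prop:limit}, applied to the constant family $\pi$, gives a nodal bracket $\bar\pi$ in the closure of $G\pi$.

Each $p_i$ defines, by restricting $w$, a valuation $w_i$ on the function field of a component of $\D$. This valuation determines $\rho_i$. Indeed, near the center of $w_i$ on a normal crossings compactification of $\D^\circ$ we can write $\eta=\sum\gamma_l\dlog g_l+(\text{regular})$ with constant $\gamma_l$. Computing the coefficient of $\dlog t$ in $p_i^*\eta$ gives $\rho_i=\sum\gamma_lw_i(g_l)$. So the $w_i$ are pairwise distinct.

Since $\cW_0\dashrightarrow\bar\Y$ is generically \'etale, each $p_i$ reduces to the generic point of a component of $\{\bar F=0\}$. As $\bar F$ is square-free, the local ring of $\{F=0\}\subset\PP^d_R$ at this point is a discrete valuation ring, and it determines $w_i$. Hence the $n$ points $p_i$ reduce to $n$ different components, and $\bar F$ is a product of $n$ linear forms. These are linearly independent, because a log canonical divisor in $\PP^{n-1}$ has no point of multiplicity $n$. So $\bar\omega$ is a logarithmic form on a torus, and such forms are invariant.
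\end{proof}

\begin{example}
Continuing Example~\ref{ex:cubic}, take the nodal cubic $z_1z_2+z_1^3+z_2^3=0$, with the coordinate $u=z_2/z_1$ on $\D^\circ$. Let $u$ have orders $1,2,-3$ at the points $p_0,p_1,p_2$. A general point of the line then has $z_1$ of order $2$ and $z_2$ of order $3$. In the rescaled coordinates the cubic becomes $z_1z_2+tz_1^3+t^4z_2^3=0$, which tends to the coordinate triangle.
\end{example}

\section{Varying the periods}\label{sec:periods}

We now show that the class of $\omega$ can be moved freely in the directions of $H_1$. As in \cite{PS,MPS}, we compare the Poisson cohomology with the cohomology of $\U$. Let $\cP=(\wedge^\bullet T_\X,[\pi,-])$ be the Poisson complex in the analytic topology, with functions in degree zero. On $\U$ it is isomorphic to the de Rham complex. The first half of the proof of the next lemma recovers part of Pym's normal form \cite{Pym}.

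\begin{lemma}\label{lm:euler}
Let $\pi$ be nodal. Suppose that in local coordinates $(x_1,\dots,x_c,v)$ on $\X$ the divisor $\D$ has an irreducible equation $g(x,v)$, which is weighted homogeneous in $x$ for positive integer weights $a_j$ and has degree $\sum a_j$. Let $N=\{x=0\}$. Then the local cohomology complex $R\underline{\Gamma}_N\cP$ is acyclic.
\end{lemma}

\begin{proof}
Let $E=\sum a_jx_j\partial_{x_j}$, and expand $\omega=\sum\omega_{(l)}$ in weights of $E$. The pullback of $\omega$ under $x_j\mapsto t^{a_j}x_j$ has a logarithmic pole along $t=0$, so there are no negative weights. By the assumption on the degree, the leading term of $\omega^r$ has weight zero. Therefore $\pi$ is the sum of $\omega_{(0)}^{-1}$ and terms of positive weight.

The $1$-form $\iota_E\omega_{(0)}$ is closed, has weight zero and has a logarithmic pole along $g=0$. So it equals $\gamma\dlog g+du$ with $\gamma\in\CC$ and $u=u(v)$. Contracting with $E$ once more gives $\gamma=0$. Thus the Hamiltonian vector field of $\pm u$ is $E$ plus terms of positive weight. Such a field becomes equal to $E$ after a change of coordinates preserving $N$, by the usual Moser argument for weighted Euler-like fields \cite{Mei}. We may therefore assume that $E$ is Hamiltonian, so that ${\rm Lie}_E$ is null-homotopic on $\cP$.

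The local cohomology of each $\wedge^pT_\X$ along $N$ is concentrated in degree $c$. Its stalks consist of convergent Laurent series in which every $x_j$ has a negative exponent. The fields $\partial_{x_j}$ and $\partial_v$ have non-positive weights, so every term has a negative integer weight. Hence ${\rm Lie}_E$ is also invertible on $R\underline{\Gamma}_N\cP$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:periods}
Let $\pi$ be nodal and $\gamma\in H_{1,\CC}$. Then there is a formal Poisson deformation $\pi(\varepsilon)\in\g^2[[\varepsilon]]$ of $\pi$ such that $\frac{d}{d\varepsilon}\pi(\varepsilon)^{-1}|_{\varepsilon=0}$ has class $\gamma$, and which is trivial near a general point of each codimension two component of $\Sing\D$.
\end{proposition}

\begin{proof}
Codimensions are taken in $\X$. Let $f\colon\widetilde\D\to\D$ be a resolution that is an isomorphism over the smooth locus of the normalization. For $d\geq4$, the section of $\D$ by a general $\PP^3$ is a semi-log-canonical Gorenstein surface. By \cite[Theorem 4.21]{KSB}, its singularities are Du Val points, normal crossings, pinch points, cusps, degenerate cusps and simple elliptic points. Only the last have an irrational curve in their resolution. The simple elliptic hypersurface singularities, and their equisingular families, are weighted homogeneous of degree $\sum a_j$ for the weights $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$ \cite{Sai}.

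We can therefore remove from $\X$ a subvariety of $\Sing\D$ of codimension at least four, so that on the remaining open set $\X'$ the singular locus of $\D$ is a disjoint union of two closed sets $N$ and $Z$ with the following properties. Lemma~\ref{lm:euler} applies along $N$, and the fibers of $f$ over $Z$ are unions of points and rational curves. Let $j\colon\U\to\X'$ be the inclusion. We make three observations.

\begin{enumerate}
\item The map $\cP\to Rj_*j^*\cP\cong Rj_*\CC$ is a quasi-isomorphism away from $Z$. This follows from Lemma~\ref{lm:euler}, applied along $N$, and along $\D^\circ$ with $g=x_1$.
\item At the points of $Z$ this map is an isomorphism on cohomology in degrees $0$ and $1$. Indeed, germs of Poisson vector fields correspond under $\omega$ to the forms $\sum\gamma_l\dlog g_l+dh$, where the $g_l$ define the local branches of $\D$. The classes of $\dlog g_l$ are a basis of the stalk of $R^1j_*\CC$.
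\item The class $\gamma$ vanishes in the stalk of $R^2j_*\CC$ at every $x\in Z$. Indeed, $\res\gamma$ comes from $H^1(\widetilde\D)$, which has weight one, whereas $H^1(f^{-1}(x))$ has weight zero. So $\res\gamma$ vanishes on $\D^\circ\cap B$ for a small ball $B$ around $x$. The residue map on $H^2(B\setminus\D)$ is injective because $H^2(B\setminus\Sing\D)=0$.
\end{enumerate}

For a sheaf $\mathcal{A}$ of differential graded Lie algebras, graded like $\cP$, define a subalgebra $\mathcal{A}'$ as follows. It contains all the sections of degree zero, the sections of degree one that are closed near $Z$, and the sections of higher degree that vanish near $Z$. The stalks of $\mathcal{A}'$ are those of $\tau_{\le1}\mathcal{A}$ on $Z$ and those of $\mathcal{A}$ elsewhere.

We compute derived direct images by the Thom--Whitney construction \cite{Hin}, which preserves Lie structures and takes abelian algebras to abelian ones. By 1 and 2, the maps
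$$
\cP'\longrightarrow(Rj_*j^*\cP)'\longleftarrow(Rj_*\CC)'
$$
are quasi-isomorphisms of Lie algebras, and the last algebra is abelian. So every class in $\mathbb{H}^2(\X',\cP')$ is tangent to a formal solution of the Maurer--Cartan equation. By 3, $\gamma$ lifts to such a class. Consider the image of the resulting solution in $R\Gamma(\X',\cP)$. It is trivial near each point of $Z$, since the stalks of $\cP'$ there have no cohomology in degree two.

By Scheja's theorem \cite{Sch} and Bott's formula, $H^q(\X',\wedge^pT_\X)=H^q(\X,\wedge^pT_\X)$ for $q\le2$, and this vanishes for $q=1,2$. Hence $\g^\bullet\to R\Gamma(\X',\cP)$ is bijective on cohomology in degrees at most two and injective in degree three. It therefore induces an isomorphism of deformation functors \cite{GM}, and our solution comes from some $\pi(\varepsilon)\in\g^2[[\varepsilon]]$. Up to the sign of $\varepsilon$, this is the required deformation.
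\end{proof}

\section{Degeneration to a toric bracket}\label{sec:toric}

For a finite set $\Sigma\subset\QQ$, let $\cN_\Sigma\subset\g^2$ be the set of nodal brackets all of whose biresidues lie in $\Sigma$. It is constructible and $G$-invariant. For example, $\cN_{\{0\}}$ is the set of pure brackets. The goal of this section is the following

\begin{theorem}\label{thm:toric}
Let $\cZ$ be an irreducible component of the closure of $\cN_\Sigma$. Then the closure of $\CC^*\cdot\cZ$ contains a toric log symplectic bracket.
\end{theorem}

Choose a smooth dense open set $\cZ^\circ\subset\cZ$ that is contained in $\cN_\Sigma$ and meets no other component of its closure. Fix a general $s\in S$. After shrinking $\cZ^\circ$, the groups $H$ and $H^d(\Y_s)$ form variations of mixed Hodge structure over it. The biresidues are locally constant and rational, so the image of $[\omega]$ in $H/H_1$ spans a rational local subsystem of rank at most one. Let $M\subset H$ be its preimage. Then $F^1M=\CC\omega+F^1H_1$.

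The deformations of Proposition~\ref{prop:periods} preserve the nodes of a general plane section and their biresidues. At a point of $\cZ^\circ$ they are therefore formal arcs in $\cZ^\circ$. It follows that
\begin{equation}\label{eq:submersion}
\text{the Gauss--Manin derivative of $[\omega]$ maps each tangent space of $\cZ^\circ$ onto $H_{1,\CC}$.}
\end{equation}

The cup product of the pullbacks under $p_1,\dots,p_d$ defines a morphism of variations
$$
\mu\colon\Sym^dM\to H^d(\Y_s),\qquad\mu(\alpha^d)=[\nu(\alpha)]\ \text{ for }\alpha\in F^1M.
$$
Let $I$ be its image. The kernel of $\mu$ is determined by the topology, so it is the same for all general $s$. By \eqref{eq:line} and strictness, $F^dI$ is a line.

We want to degenerate $I$ so that this line acquires weight $2d$. A general family of abelian varieties need not degenerate at all. We will see that \eqref{eq:submersion} forces the relevant part of $H_1$ to be of Hilbert modular type.

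\begin{lemma}\label{lm:hodge}
Let $A$ be a polarized rational Hodge structure of type $(1,0),(0,1)$. Let $\mathfrak{m}\subset\mathfrak{sp}(A_\CC)$ be the complexified Lie algebra of its Hodge group. Suppose that $\mathfrak{m}^{-1,1}a=A^{0,1}$ for some $a\in A^{1,0}$. Then there is an orthogonal decomposition $A_\CC=\bigoplus A_l$ such that $\mathfrak{m}=\bigoplus\mathfrak{sp}(A_l)$.
\end{lemma}

\begin{proof}
Let $\mathfrak{h}$ be the semisimple ideal of $\mathfrak{m}$ generated by $\mathfrak{m}^{-1,1}$ and $\mathfrak{m}^{1,-1}$. By complex conjugation, $\mathfrak{m}^{1,-1}A^{0,1}=A^{1,0}$. Since $\mathfrak{m}^{1,-1}a=0$, we get $[\mathfrak{m}^{1,-1},\mathfrak{m}^{-1,1}]\,a=A^{1,0}$. Hence $\mathfrak{h}a=A_\CC$. So the group of $\mathfrak{h}$ has a dense orbit, no non-constant invariants, and no closed orbit other than zero.

In particular, $A_\CC$ has no summand of the form $B\oplus B^*$. Being self-dual, it is a sum of pairwise non-isomorphic self-dual irreducible modules $A_l$, none of them trivial. Let $v_\lambda$ and $v_{-\lambda}$ be highest and lowest weight vectors of $A_l$ of equal length. If $2\lambda$ is not a root, then the moment map vanishes at $v_\lambda+v_{-\lambda}$, and the orbit of this vector is closed \cite{KN,DK}. So $2\lambda$ is a root. This happens only for the standard representation of a simple factor $\mathfrak{sp}_{2k}$, $k\ge1$. Thus $\mathfrak{h}=\bigoplus\mathfrak{sp}(A_l)$. Its centralizer in $\mathfrak{sp}(A_\CC)$ is zero, so $\mathfrak{m}=\mathfrak{h}$.
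\end{proof}

We use the following results on limits, see \cite[Theorem 7.17]{KM} and \cite{SZ}. After a finite base change, a family of smooth varieties over a punctured curve has a semistable model, and its cohomology has a limit mixed Hodge structure. Passing to the limit is exact, and is compatible with tensor products and with morphisms of variations. The relative logarithmic $p$-forms on the semistable model form a vector bundle on the curve, whose central fiber is $F^pH^p_{\lim}$. In relative dimension $d$, the class of such a $d$-form lies in $W_{2d-1}H^d_{\lim}$ unless the form has a non-zero residue at a zero-dimensional stratum of the central fiber.

\begin{proposition}\label{prop:cusp}
There are a smooth curve $\Delta$, a point $0\in\Delta$ and a morphism $\Delta\setminus\{0\}\to\cZ^\circ$ such that $F^dI_{\lim}\not\subset W_{2d-1}I_{\lim}$.
\end{proposition}

\begin{proof}
We work at a very general point of $\cZ^\circ$, so that all Hodge tensors remain Hodge nearby. We refer to \cite{And} for Mumford--Tate groups of mixed Hodge structures. Consider the polynomial
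$$
P(\alpha)=\big((\omega+\alpha)^r/\omega^r\big)^2,\qquad\alpha\in F^1H_1.
$$
Let $e$ be its degree and $P_e$ its leading homogeneous part. By \eqref{eq:line}, $\mu$ kills every product of elements of $F^1M$ with more than $e$ factors in $F^1H_1$, but not every product with $e$ such factors. By strictness, the line $F^dI$ has weight exactly $2d-e$. We obtain a morphism of pure variations
\begin{equation}\label{eq:graded}
(\Sym^eH_1)(e-d)\longrightarrow\Gr^W_{2d-e}I,
\end{equation}
which is given on $F^d$ by $P_e$. If $e=0$, a constant curve will do, so assume $e>0$.

\textbf{Step 1.} We remove the part of $H_1$ that carries the extension data. Let $\mathfrak{u}$ be the Lie algebra of the unipotent radical of the Mumford--Tate group of $M$. It equals ${\rm Hom}(M/H_1,H')$ for a Hodge substructure $H'\subset H_1$, where we put $H'=0$ if $M=H_1$. The group $\exp(F^0\mathfrak{u})$ acts on $I$, preserves its Hodge filtration and is unipotent. So it acts trivially on the line $F^dI$. This says that $P$, and hence $P_e$, is invariant under translations by $F^1H'$.

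Write $H_1=H'\oplus A$. The Mumford--Tate group acts on $M/H'$ through a reductive quotient, so $M/H'\cong A\oplus M/H_1$. This splitting persists nearby. The $A$-component $a$ of $[\omega]$ is then a local section of $F^1A$, and its derivative is onto $A_\CC$ by \eqref{eq:submersion}. Modulo $F^1A$, this derivative is the differential of the period map of $A$ applied to $a$. That differential takes values in $\mathfrak{m}^{-1,1}$. So Lemma~\ref{lm:hodge} applies to $A$.

\textbf{Step 2.} We remove the large symplectic factors. The algebra $\mathfrak{m}$ acts on the image of $\Sym^eA$ under \eqref{eq:graded}, and $\mathfrak{m}^{0,0}$ preserves the line $F^d$ in it. Hence $P_e$ is invariant under each $\mathfrak{sl}(A_l^{1,0})$. If $\dim A_l>2$, this means that $P_e$ does not depend on the $A_l^{1,0}$-component.

Let $B$ be the sum of the two-dimensional summands $A_l$. It is Galois invariant, so it is a rational Hodge substructure of $H_1$. We have shown that $P_e$ does not vanish on $F^1B$. Thus the image $J$ of $(\Sym^eB)(e-d)$ under \eqref{eq:graded} has $F^dJ\ne0$.

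\textbf{Step 3.} We degenerate $B$. Let $\dim B=2g$. By Lemma~\ref{lm:hodge}, the endomorphism algebra of $B$ is commutative of dimension $g$ and is fixed by the Rosati involution. So it is a product of totally real fields. On a finite \'etale cover of $\cZ^\circ$, the structure $B$ extends to a subvariation of $H_1$ with these endomorphisms. It defines a morphism from the cover to a product of Hilbert modular varieties of total dimension $g$. The differential of this morphism, applied to $a$, maps onto the $g$-dimensional space $B^{0,1}$. So the morphism is dominant.

We can therefore find a punctured curve in the cover whose image tends to a cusp in every factor. The logarithm $L$ of the unipotent part of the monodromy is non-zero on each factor of $B$. That factor has rank two over its field, and $L$ is linear over the field, so $\ker L={\rm im}\,L$. Hence $B_{\lim}$ has only Hodge types $(p,p)$, and so does $J_{\lim}$. Since $F^dJ\neq0$, the type $(d,d)$ occurs in $J_{\lim}$, and therefore in $I_{\lim}$.
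\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Take the curve of Proposition~\ref{prop:cusp}. After a finite base change of $\Delta$, the family $\U$ has a semistable model. Applying semistable reduction over the geometric generic point of $S$ and spreading out, we may also assume that $\Y$ has a model over $\Delta\times S'$, for some \'etale $S'\to S$, that is semistable over each point of $S'$.

The map $\Sym^dF^1M_{\lim}\to F^dI_{\lim}$ is onto, and its source is spanned by $d$-th powers. So a general algebraic section $\alpha$ of the extension of $F^1M$ across $0$ has the following properties. It is integral, and the limit of $[\nu(\alpha)]$ does not lie in $W_{2d-1}$. By \eqref{eq:line}, $\alpha$ is non-degenerate on the general fiber, where it is a non-zero multiple of an element of $\omega+F^1H_1$. The inverses of the non-degenerate elements of $\omega+F^1H_1$ form an irreducible subset of $\cN_\Sigma$ that meets $\cZ^\circ$, so they lie in $\cZ$. Thus $\alpha^{-1}$ is a family of brackets in $\CC^*\cdot\cZ$.

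For general $s\in S'$, the form $\nu(\alpha)$ has a non-zero residue at a zero-dimensional stratum of the central fiber. Choose a component of the central fiber through such a stratum. Remove the other components and the horizontal boundary from the model, and call the result $\cW$. Proposition~\ref{prop:limit}, applied to $\alpha^{-1}$ and $\cW$, gives a nodal bracket $\bar\pi$. It lies in the closure of $\CC^*\cdot\cZ$, because this set is $G$-invariant.

The pullback of $\nu(\bar\alpha)$ to the general fiber of $\cW_0\to S'$ has a non-zero iterated residue. Pullbacks preserve $W_{2d-1}$, so $\bar\pi$ is maximally degenerate. Now apply Proposition~\ref{prop:maxdeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Toric brackets are nodal. Conversely, let $\mathcal{C}$ be a component with a nodal member. As being nodal is an open condition, we can choose a nodal $\pi\in\mathcal{C}$ that lies on no other component. Then for $\alpha$ in a dense open subset of $F^1H$, the nodal bracket $\alpha^{-1}$ lies on $\mathcal{C}$ and on no other component. The map $F^1H\to(H/H_1)_\CC$ is onto, so the forms with rational biresidues are Zariski dense in $F^1H$. We may therefore assume that $\pi\in\cN_\Sigma$ for some $\Sigma$. Any component $\cZ$ of the closure of $\cN_\Sigma$ through $\pi$ is then contained in $\mathcal{C}$. Since $\mathcal{C}$ is a closed cone, Theorem~\ref{thm:toric} finishes the proof.
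\end{proof}

\section{Elliptic brackets}\label{sec:elliptic}

\subsection{Recap on the deformations of toric brackets}

We recall the part of the theory of \cite{MPS} that we need. For the approach by weights, see also \cite{LM}. Let $\pi_0$ be a toric log symplectic bracket. Its biresidue matrix $(b_{ij})$ has rank $n-1$, and its rows sum to zero. Let $T\subset G$ be the diagonal torus, with Lie algebra $\mathfrak{t}$ spanned by the fields $v_i=y_i\partial_{y_i}$.

Consider the complete graph on the vertices $0,\dots,d$. An edge $e=\{i,j\}$ is \textit{smoothable} if $b_{ij}\ne0$ and the vector
$$
\theta_e=\big((b_{jl}+b_{li})/b_{ij}\big)_{l=0}^d
$$
has non-negative integer entries for $l\ne i,j$. Its entries at $i$ and $j$ equal $-1$. For such an edge we put $\rho_e=y^{\theta_e}v_i\wedge v_j\in\g^2$.

Let $\theta$ be a character of $T$ and $0\ne\xi\in\wedge^\bullet\mathfrak{t}$. The polyvector $y^\theta\xi$ is regular on $\X$ if and only if all $\theta_l\ge-1$ and $\xi$ is divisible by $v_l$ whenever $\theta_l=-1$. The differential $[\pi_0,-]$ acts on this weight space as $\pm\pi_0(\theta)\wedge$. So the weight space is acyclic unless $\pi_0(\theta)$ lies in the span of the $v_l$ with $\theta_l=-1$. Since $\theta(\pi_0(\theta))=0$, for $\theta\ne0$ this requires at least two such indices. With exactly two, it says that $\theta=\theta_e$ for a smoothable edge $e$. Therefore
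$$
\g^2=[\pi_0,\g^1]\oplus\Big(\wedge^2\mathfrak{t}\oplus\bigoplus_e\CC\rho_e\Big)\oplus C,
$$
where $C$ is $T$-invariant and $[\pi_0,-]$ is injective on $C$. The weights $0$ and $\theta_e$ occur only in the middle summand.

We apply the implicit function theorem twice, first to the action of $G$ and then to the $T$-equivariant projection of $[\pi,\pi]=0$ to $[\pi_0,C]$. This shows that every Poisson bivector near $\pi_0$ is isomorphic to one of the form
\begin{equation}\label{eq:slice}
\pi(\beta,\mu)=\pi_0+\beta+\sum_e\mu_e\rho_e+c(\beta,\mu),\qquad\beta\in\wedge^2\mathfrak{t},\quad\mu_e\in\CC.
\end{equation}
The parameters $(\beta,\mu)$ depend holomorphically on the bivector. The term $c$ is a convergent $T$-equivariant power series with values in $C$. By equivariance, it has no terms of degree less than two in $\mu$.

We need the following results of Matviichuk \cite[Lemma 3.1, Corollary 3.4, Lemma 4.1, Proposition 4.2 and Theorem 4.3]{Mat}.
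\begin{enumerate}
\item[(M1)] Every vertex lies on at most two smoothable edges.
\item[(M2)] Suppose that the smoothable edges form a cycle of length $n$. Then, up to scale and permutation, $(b_{ij})$ is the circulant matrix $\mathcal{C}_{n,h}$ with first row $(0,1,\dots,1,0,\dots,0,-1,\dots,-1)$. Here there are $h$ entries of each sign, $1\le h\le r$, and $\gcd(n,h)=\gcd(n,h+1)=1$.
\item[(M3)] For such an $h$, let $k\equiv(h+1)^{-1}-1 \pmod n$ and $\varepsilon=\exp(2\pi{\rm i}\tau/n)$. Then $q_{n,k}(\tau)$ extends holomorphically to $\varepsilon=0$. The limit $q^0_{n,k}$ is toric with matrix $\mathcal{C}_{n,h}$, up to scale and permutation. The coefficient of $\varepsilon$ is a combination of all the $\rho_e$ with non-zero coefficients.
\end{enumerate}

\subsection{Characterization of the Feigin--Odesskii brackets}

\begin{proposition}\label{prop:near}
Suppose that a toric log symplectic bracket $\pi_0$ is a limit of pure brackets. Then there is a $k$ as in (M3) such that every pure bracket close to $\pi_0$ is isomorphic to a multiple of some $q_{n,k}(\tau)$.
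\end{proposition}

\begin{proof}
Let $\pi(\beta,\mu)$ be pure, and consider the edges with $\mu_e\ne0$. By Lemma~\ref{lm:stable}, no non-zero cocharacter of $T$ pairs non-negatively with all their weights $\theta_e$. So there are at least $n$ such edges, and their weights span $\mathfrak{t}^*$. Since $\pi_0(\theta_e)$ is proportional to $v_i-v_j$, these edges form a connected graph on all $n$ vertices. By (M1), they form a cycle of length $n$, and there are no other smoothable edges. By (M2) and (M3), we may assume that $\pi_0=q^0_{n,k}$.

The biresidues along the cycle are equal, so $\sum_e\theta_e=0$, and this is the only linear relation among the $\theta_e$. Put $q=\prod_e\mu_e$. The monomials in $\mu$ of the same weight as $\mu_e$ are $\mu_eq^l$, $l\ge0$. Take the component of $[\pi,\pi]=0$ of weight $\theta_e$ and divide it by $\mu_e$. We obtain equations
\begin{equation}\label{eq:jacobi}
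\beta(\theta_e)\wedge v_i\wedge v_j=q\,g_e(\beta,q),\qquad e=\{i,j\},
\end{equation}
with holomorphic $g_e$. They hold for all Poisson bivectors \eqref{eq:slice} with $q\ne0$.

The left hand sides are linear in $\beta$. Suppose that they all vanish. By skew-symmetry, $\beta(\theta_e)=c_e(v_i-v_j)$, where we orient the edges along the cycle. The relation $\sum\theta_e=0$ forces all the $c_e$ to be equal, so $\beta\in\CC\pi_0$. Write $\beta=\lambda\pi_0+\beta'$, with $\beta'$ in a fixed complement to $\CC\pi_0$. By the implicit function theorem, \eqref{eq:jacobi} determines $\beta'$ in terms of $(\lambda,q)$. Moreover, $T$ acts transitively on the vectors $\mu$ with a given product $q\neq0$. So a Poisson bivector \eqref{eq:slice} with $q\ne0$ is determined up to isomorphism by $(\lambda,q)$.

By (M3), the family $(1+\lambda')q_{n,k}(\tau)$ has parameters $\lambda=\lambda'+O(\varepsilon)$ and $q=\varepsilon^n\cdot(\text{unit})$. The map $(\lambda',\varepsilon)\mapsto(\lambda,q)$ is finite at the origin, hence open. So this family realizes all small $(\lambda,q)$ with $q\ne0$.
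\end{proof}

To pass from a neighborhood of $\pi_0$ to the whole family, we use three properties of the Feigin--Odesskii brackets with $\gcd(n,k)=\gcd(n,k+1)=1$. The first two are visible in the explicit formula \cite[Section 4.1]{Mat}.
\begin{itemize}
\item The bivector $q_{n,k}(\tau)$ is never zero, because the coefficient of $y_1^2$ in $\{y_0,y_2\}$ is a ratio of non-zero theta constants.
\item Both $q_{n,k}(\tau)$ and $q^0_{n,k}$ are invariant under the Heisenberg group generated by $y_l\mapsto y_{l+1}$ and $y_l\mapsto e^{2\pi{\rm i}l/n}y_l$. Its centralizer in $G$ is finite, so their $G$-orbits are closed by Luna's criterion \cite{Lun}.
\item Up to isomorphism and scale, $q_{n,k}(\tau)$ depends only on the ${\rm SL}(2,\mathbb{Z})$-orbit of $\tau$. This is the semiclassical limit of the modular equivariance of the Feigin--Odesskii relations proved in \cite{CKS}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:FO}]
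By Lemma~\ref{lm:pure}, $\pi$ is pure. Let $\cZ$ be a component of the closure of $\cN_{\{0\}}$ that contains $\pi$. It is a cone, so by Theorem~\ref{thm:toric} it contains a toric log symplectic bracket. By Proposition~\ref{prop:near}, there is a $k$ such that the brackets isomorphic to multiples of the $q_{n,k}(\tau)$ fill a non-empty analytic open subset of $\cZ$. In particular, they are Zariski dense in $\cZ$.

By the three properties above, $\tau\mapsto q_{n,k}(\tau)$ defines a holomorphic map from the $j$-line to the quotient $\PP(\g^2)/\!/G$. By (M3), it extends to $j=\infty$ with value $q^0_{n,k}$. Its image is therefore Zariski closed, and so it contains the image of every semistable point of $\cZ$. The orbit of $\pi$ is closed and non-zero by Lemma~\ref{lm:stable}, and invariants separate closed orbits. Hence $\pi$ is isomorphic to a multiple of some $q_{n,k}(\tau)$ or of $q^0_{n,k}$. The latter is toric, so it is not pure.
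\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
By Lemma~\ref{lm:pure} and the proof above, the bracket is isomorphic to a multiple of $q_{n,k}(\tau)$, with $k$ and $h$ related as in (M3). Normality of the polar divisor is a Zariski open condition, so it holds for all small $\varepsilon\ne0$.

Suppose that $h<r$. Then $b_{ij}=0$ for some $i\ne j$. Near a general point of $\{y_i=y_j=0\}$, the contraction of the toric form with $E=v_i+v_j$ is closed and holomorphic. So $E$ is Hamiltonian for $q^0_{n,k}$, and the local Poisson cohomology is concentrated in $E$-weight zero. Removing the other weights order by order in $\varepsilon$, we find that the family is locally formally equivalent to an $E$-invariant one. The Pfaffian of an $E$-invariant bivector is a quadratic form in $y_i,y_j$. Hence the polar divisor stays singular in codimension two of $\X$, which contradicts normality. Therefore $h=r$, and then $k=1$.
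\end{proof}

\end{document}
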